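\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{Comparison Shopping: A Short Proof of Efficiency\\ When Information Is Cheap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albrecht and Whitmeyer show that when a consumer learns privately before buying from one of two firms, cheap information supports an equilibrium whose frictionless limit is \textit{ex post} efficient. We give a short, elementary proof. The consumer's marginal value of telling the products apart is concave, so one application of the mean value theorem shows that her learning is optimal. The same argument covers expensive information.
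\end{abstract}

\section{Introduction}

A shopper choosing between two sellers often does her research before she has heard either price. The sellers know that she is doing it, but not what she finds. Whether she ends up with the right product depends on an equilibrium in which her research and their prices respond to each other.

With one seller, \cite{rrs} find that inefficiency survives as research becomes free. \cite{aw} (AW) find that with two sellers it need not. Their main result, Theorem 5.4 with Corollary 5.5, constructs an equilibrium with three posteriors for every small information cost and shows that its limit is efficient. Their argument treats learning as a two-dimensional information design problem. It uses persuasion duality, concavifies on two triangles, evaluates the price integrals in closed form, and differentiates the resulting equilibrium condition.

We prove the same result, under the same assumptions, without any of these steps. The proof has three parts:

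\medskip
\noindent\textbf{1. One number:} The consumer's payoff is bounded by the expectation of a function \(v\) of the gap between her two valuations. The only feasibility constraint we need is that learning cannot push the mean absolute gap above its true value.

\medskip
\noindent\textbf{2. One concave function:} The derivative \(v'\) is concave on positive gaps, because an average of convex functions is convex. The mean value theorem then shows both that a tangent line lies above \(v\) and that its slope is nonnegative. Together these give optimality against every signal.

\medskip
\noindent\textbf{3. Solving for the cost:} The tangency condition is linear in the cost parameter. We solve it for that parameter and apply the intermediate value theorem.

\medskip
AW's other two theorems, on comparison shopping (5.1) and expensive information (5.2), follow from the same tools, and we prove them too. After a look at related work in \(\S\)\ref{sec:related}, we state the model in \(\S\)\ref{sec:model}, treat pricing in \(\S\)\ref{sec:pricing} and learning in \(\S\)\ref{sec:learning}, and discuss the scope of the argument in \(\S\)\ref{sec:discussion}.

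\subsection{Related Work}\label{sec:related}

The closest paper is AW, which contains the only earlier proof we know. The model, the equilibrium strategies, and the tangency condition are theirs, and our upper bound on \(v\) is their two-plane price function. They also count sign changes of a second derivative when information is expensive (their \(\S\)A.8), an idea close to our second step. When information is cheap (their \(\S\)A.10), they derive the tangency condition but do not write out why the tangent lies above the value function, or why its slope has the right sign. Our Lemma \ref{lem:verify} supplies both checks.

The pricing game with two posteriors is a version of the one in \cite{mo}. The price distribution for three posteriors has the form found by \cite{varian} for a market with captive consumers and shoppers. \cite{bgl} study simultaneous learning and pricing in a duopoly with one-dimensional uncertainty.

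Certifying a signal by a convex upper bound is the easy direction of the duality in \cite{dm} and \cite{dk}. Drawing a tangent to a convex-then-concave function is familiar from \cite{kmz}. We borrow these ideas, but no result from these papers or from AW is used in the proofs.

\section{Model}\label{sec:model}

The model is AW's. Two firms produce at zero cost, and a consumer must buy one unit from one of them. Her values are \((Z_1,Z_2)\in\{0,1\}^2\). States \((0,1)\) and \((1,0)\) each have probability \(\omega\in(0,\frac25]\), and states \((0,0)\) and \((1,1)\) each have probability \(\frac12-\omega\). She may observe any signal about the state. A signal with posterior means \((x,y)\) costs \(\kappa\,\E\,c(x,y)\), where \(\kappa>0\).

\begin{tcolorbox}[colback=white]
\textbf{Assumptions on the Cost:} \(c(x,y)=\psi(x)+\psi(y)\), where \(\psi\) is strictly convex, \(\psi(x)=\psi(1-x)\), and \(\psi(\frac12)=0\). On \((0,1)\), \(\psi\) is finite and three times differentiable, with unbounded slope. On \((0,\frac12]\), \(\psi'''\le0\).
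\end{tcolorbox}

\noindent In AW's notation, \(\psi(x)=\varphi(x)+\varphi(1-x)\).\footnote{AW write \(c_{xxx}\le 0\) without a range. Since \(\psi'''\) is odd about \(\frac12\), we impose it only for \(x\le\frac12\), which is where they use it and where their entropy example satisfies it. They state the slope condition for \(\varphi\) and describe it as unbounded slope of \(c\). Bounded slope is covered in \(\S\)\ref{sec:discussion}. We allow \(\psi(0)=\psi(1)=\infty\).} Play proceeds as follows:
\begin{enumerate}[label=(\roman*),noitemsep]
\item \textbf{Learning:} The consumer chooses a signal and sees its realization. The firms see neither.
\item \textbf{Pricing:} The firms choose \(p_1\) and \(p_2\) simultaneously.
\item \textbf{Purchase:} She takes the better offer and receives \(\max\{x-p_1,y-p_2\}\), less her information cost.
\end{enumerate}
An equilibrium is a signal and two price distributions that are mutual best responses. It is \textbf{Efficient} if, with probability one, she buys a product whose true value is highest.

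We write \(\theta=Z_2-Z_1\) for the true difference in values and \(z=y-x\) for its posterior mean, the \textbf{Gap}. Let
\[
d(z)=c\left(\tfrac{1-z}2,\tfrac{1+z}2\right)=2\psi\left(\tfrac{1+z}2\right).
\]
Then \(d\) is even, \(d(0)=d'(0)=0\), and on \([0,1)\) the derivative \(d'\) is strictly increasing, convex, and unbounded.

\section{Pricing Against Two or Three Posteriors}\label{sec:pricing}

Suppose the gap equals \(\lambda>0\) and \(-\lambda\) with probability \(q\) each, and \(0\) otherwise. If the rival's price is atomless and exceeds \(p\) with probability \(S(p)\), a firm that charges \(p\) earns
\begin{equation}\label{eq:profit}
p\left[qS(p-\lambda)+(1-2q)S(p)+qS(p+\lambda)\right].
\end{equation}
The consumer will care about the price difference \(\Delta=p_2-p_1\), through its tail
\[
T(t)=\P(\Delta>t).
\]

\subsection{Two Posteriors}

Let \(q=\frac12\) and \(r=1+\sqrt2\). Define the distribution \(\Gamma\) by
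\[
1-\Gamma(p)=\begin{cases}
\frac{r\lambda}{p+\lambda}, & (r-1)\lambda\le p\le r\lambda,\\[4pt]
\frac{r\lambda}{p-\lambda}-1, & r\lambda\le p\le (r+1)\lambda .
\end{cases}
\]

\begin{proposition}\label{prop:two}
When \(q=\frac12\), \(\Gamma\) is a best response to itself. If both firms use it, \(T\) is convex on \([0,\infty)\).
\end{proposition}
\noindent See \(\S\)\ref{pf:two} for the proof. The main theorem does not use this proposition.

\subsection{Three Posteriors}

For \(q<\frac12\), let \(a=\frac{q\lambda}{1-2q}\) and \(b=a+\lambda\). Define the distribution \(\Phi\) by
\[
1-\Phi(p)=\frac{a(b-p)}{\lambda p},\qquad a\le p\le b .
\]
Let \(\bar q\) be the root in \((0,\frac12)\) of \(q^3=(1-2q)(1-q)^2\). The left side increases and the right side decreases on this interval. At \(q=\frac25\) they equal \(\frac{8}{125}\) and \(\frac{9}{125}\), so \(\bar q>\frac25\ge\omega\).

\begin{proposition}\label{prop:three}
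When \(0<q\le\bar q\), \(\Phi\) is a best response to itself. If both firms use it, \(T\) is convex on \([0,\infty)\).
\end{proposition}
\noindent See \(\S\)\ref{pf:three} for the proof. The distributions \(\Gamma\) and \(\Phi\) are those of AW's Propositions 4.2 and 4.4.

\section{The Consumer's Learning}\label{sec:learning}

Following AW, a signal \textbf{Comparison Shops} if \(x+y=1\) almost surely. Its posterior is then \((\frac{1-z}2,\frac{1+z}2)\). Since \(\E[Z_1+Z_2\mid\theta]=1\), any signal that depends on the state only through \(\theta\) comparison shops.

We need two bounds that hold for every signal. First, Jensen's inequality gives
\begin{equation}\label{eq:budget}
\E|z|\le\E|\theta|=2\omega .
\end{equation}
Second, the points \((x,y)\) and \((1-y,1-x)\) have the same cost, and their midpoint is \((\frac{1-z}2,\frac{1+z}2)\). Hence \(c(x,y)\ge d(z)\), strictly so if \(x+y\neq1\) and \(c(x,y)\) is finite. Also,
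\[
\max\{x-p_1,y-p_2\}=\tfrac12(x+y)-\tfrac12(p_1+p_2)+\tfrac12|z-\Delta| ,
\]
and \(\E(x+y)=1\). Prices are independent of the signal, so the consumer's expected payoff is at most
\begin{equation}\label{eq:payoff}
\tfrac12-\tfrac12\E(p_1+p_2)+\E\,v(z),\qquad\text{where}\quad v(t)=\tfrac12\E|t-\Delta|-\kappa d(t).
\end{equation}
A signal of finite cost attains this bound if and only if it comparison shops.

\begin{theorem}[AW, Theorem 5.1]\label{thm:shop}
Against any price distributions with finite means, every optimal signal comparison shops.
\end{theorem}
\noindent See \(\S\)\ref{pf:shop} for the proof.

\subsection{Verifying That a Signal Is Optimal}

Suppose both firms use the same atomless distribution with bounded support. Then \(\Delta\) is atomless and symmetric, so \(v\) is even and
\begin{equation}\label{eq:marginal}
v'(t)=\tfrac12-T(t)-\kappa d'(t),\qquad v'(0)=0 .
\end{equation}
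When \(T\) is convex, \(v'\) is concave on \([0,1)\). This is what turns a first-order condition into global optimality.

\begin{lemma}\label{lem:verify}
Let prices be as above, with \(T\) convex on \([0,\infty)\), and let \(\lambda\in(0,1)\). A signal that comparison shops is optimal if either
\begin{enumerate}[label=(\alph*),noitemsep]
\item \(v'(\lambda)=0\) and \(|z|=\lambda\) almost surely; or
\item \(v(\lambda)-v(0)=\lambda v'(\lambda)\), \(|z|\in\{0,\lambda\}\) almost surely, and \(\E|z|=2\omega\).
\end{enumerate}
\end{lemma}
\noindent See \(\S\)\ref{pf:verify} for the proof. The slope \(v'(\lambda)\) acts as the multiplier on constraint \eqref{eq:budget}, which may be slack in case (a) and binds in case (b).

\subsection{High Information Costs}

\begin{theorem}[AW, Theorem 5.2]\label{thm:high}
For every large enough \(\kappa\), there are \(\lambda\in(0,1)\) and an equilibrium in which the consumer comparison shops, her gap is \(\lambda\) or \(-\lambda\) with equal probability, and both firms use \(\Gamma\).
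\end{theorem}
\noindent See \(\S\)\ref{pf:high} for the proof.

\subsection{Low Information Costs}

We now come to the main result.

\begin{theorem}[AW, Theorem 5.4]\label{thm:low}
For every small enough \(\kappa>0\), there are \(\lambda\in(0,1)\) and an equilibrium of the following form. The consumer's posterior is \((\frac{1-\lambda}2,\frac{1+\lambda}2)\) or \((\frac{1+\lambda}2,\frac{1-\lambda}2)\) with probability \(q=\omega/\lambda\) each, and \((\frac12,\frac12)\) with probability \(1-2q>0\). Both firms use \(\Phi\).
\end{theorem}

\begin{corollary}[AW, Corollary 5.5]\label{cor:eff}
As \(\kappa\downarrow0\), these equilibria converge in distribution to an efficient equilibrium of the game with free information. Its posteriors are \((0,1)\), \((1,0)\), and \((\frac12,\frac12)\).
\end{corollary}
\noindent Both are proved in \(\S\)\ref{pf:low}, using only Proposition \ref{prop:three} and Lemma \ref{lem:verify}. The proof shows a little more: purchases are already efficient before the limit is taken. The consumer errs only by perceiving a difference between two equally good products, and that error does not affect the value of what she buys.

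\section{Discussion}\label{sec:discussion}

\noindent\textbf{Where the Assumptions Enter:} The bound on \(\omega\) serves only to give \(\omega<\bar q\), which deters price cuts below the support of \(\Phi\). The sign of \(\psi'''\) makes \(d'\) convex. Unbounded slope keeps \(\lambda\) below \(1\).

\smallskip
\noindent\textbf{Bounded Slope:} AW remark that bounded slope should give the limiting outcome at positive \(\kappa\). The same proof confirms this. Let \(\psi\) be continuous on \([0,1]\) with bounded slope, let the consumer learn \(\theta\), and let the firms use \(\Phi\) with \((\lambda,q)=(1,\omega)\). Put \(\mu=v(1)-v(0)\). Then
\[
v'(1)-\mu=\tfrac12\E|\Delta|-\kappa\left[d'(1)-d(1)\right],
\]
which is positive for small \(\kappa\). Choose \(s\in(0,1)\) with \(v'(s)=\mu\). By concavity, \(v'\le\mu\) on \([0,s]\) and \(v'\ge\mu\) on \([s,1]\). So \(\mu\ge v'(0)=0\), the function \(v(t)-\mu t\) is largest at \(0\) and \(1\), and \eqref{eq:cert} below shows that her signal is optimal.

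\smallskip
\noindent\textbf{Other Results in AW:} We do not revisit their welfare comparative statics, their uniqueness claims, their monopoly benchmark, or their extensions. None of these is needed for the three theorems.

\section{Conclusion}

The consumer in AW's model learns about two values, but her problem has one variable and one relevant constraint. Against the equilibrium prices her marginal value is concave, so a tangency is enough for optimality. Efficiency follows because she never misses a true difference between the products, and prices never differ by enough to outweigh the difference she perceives.

\appendix
\section{Proofs}

The main theorem and its corollary rest on \(\S\)\ref{pf:three}, \(\S\)\ref{pf:verify}, and \(\S\)\ref{pf:low}. The remaining subsections concern the other two theorems.

\subsection{Proposition \ref{prop:two} Proof}\label{pf:two}
\begin{proof}
Prices scale with \(\lambda\), so set \(\lambda=1\), and let \(S=1-\Gamma\). Because \(r^2-1=2r\), the difference \((\frac r{u-1}-1)-\frac r{u+1}\) has the sign of \(r-u\) for \(u>1\). It follows that \(S(u)\le\frac r{u+1}\) for all \(u>-1\), and \(S(u)\le\max\{\frac r{u-1}-1,0\}\) for all \(u>1\). Thus, for \(p>0\),
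\[
S(p-1)+S(p+1)\le\min\left\{1,\tfrac rp\right\}+\max\left\{\tfrac rp-1,0\right\}=\tfrac rp ,
\]
with equality on \([r-1,r+1]\). By \eqref{eq:profit}, every price in the support is optimal.

For convexity, let \(\gamma\) be the density of \(\Gamma\). It falls from \(\frac1r\) to \(\frac1{2r}\) on \((r-1,r)\), jumps up by \(1\) at \(r\), and falls from \(\frac r2\) to \(\frac1r\) on \((r,r+1)\). As \(\gamma\) has bounded variation, the density \(g=-T'\) of \(\Delta\) is Lipschitz, with
\[
g'(t)=\int\gamma(u-t)\,\mathrm{d}\gamma(u)\quad\text{for almost every }t .
\]
For \(t>0\), the only positive contribution comes from the jump at \(r\). It equals \(w=\gamma(r-t)\), which is zero if \(t>1\). For \(0<t<1\), two negative contributions outweigh it. On \((r-1,r)\) we have \(\gamma(u+1)/\gamma(u)=(1+\frac1u)^2\ge2\), so the drop at \(r+1\) contributes at most \(-\frac{2w}r\). On the support we have \(\gamma\ge\frac1{2r}\ge\frac w2\), so the interval \((r,r+1)\) contributes at most \(-(\frac r2-\frac1r)\frac w2\). Therefore
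\[
g'(t)\le w\left(1-\tfrac3{2r}-\tfrac r4\right)\le w\left(1-\sqrt{3/2}\right)<0 .
\]
So \(g\) is nonincreasing on \([0,\infty)\), and \(T\) is convex there.
\end{proof}

\subsection{Proposition \ref{prop:three} Proof}\label{pf:three}
\begin{proof}
Set \(\lambda=1\) by scaling, so that \(b=a+1\) and the condition \(q\le\bar q\) reads \(a^3\le b^2\). Let \(S=1-\Phi\). By \eqref{eq:profit}, profit is proportional to
\[
\pi(p)=p\left[aS(p-1)+S(p)+aS(p+1)\right].
\]
On the support, \(\pi(p)=pa+a(b-p)=ab\). Prices below \(0\) or above \(b+1\) earn at most \(0\). For \(b<p\le b+1\),
\[
\pi(p)=a^2(b+1-p)\frac p{p-1}\le a^2\cdot\frac ba=ab .
\]
For \(0\le p<a\), we use \(S(u)\le a(b-u)/u\), which holds on all of \((0,b]\), to get
\[
\pi(p)\le pb+a^2(a-p)\frac p{p+1}\le pb+(a-p)\frac{a^3}b\le ab .
\]
So \(\Phi\) is a best response to itself.

On \([a,\infty)\), the function \(S(u)=\max\{ab/u-a,0\}\) is convex. Since \(p_1\ge a\), the average \(T(t)=\E\,S(p_1+t)\) is convex for \(t\ge0\).
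\end{proof}

\subsection{Theorem \ref{thm:shop} Proof}\label{pf:shop}
\begin{proof}
An optimal signal has finite cost, since learning nothing is free. Replace it by a signal that has the same conditional law given \(\theta\) and depends on the state only through \(\theta\). The gap keeps its distribution, so the bound \eqref{eq:payoff} is unchanged. The new signal comparison shops and so attains the bound. The optimal signal must then attain it too, which means that it comparison shops.
\end{proof}

\subsection{Lemma \ref{lem:verify} Proof}\label{pf:verify}
\begin{proof}
Let \(\mu=v'(\lambda)\). There is an \(s\in[0,\lambda)\) with \(v'(s)=\mu\): take \(s=0\) in case (a), and use the mean value theorem in case (b). By \eqref{eq:marginal}, \(v'\) is concave on \([0,1)\). Hence \(v'\ge\mu\) on \([s,\lambda]\), and \(v'\le\mu\) on \([0,s]\) and on \([\lambda,1)\). In particular, \(\mu\ge v'(0)=0\).

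Thus \(h(t)=v(t)-\mu t\) is nonincreasing on \([0,s]\), nondecreasing on \([s,\lambda]\), and nonincreasing on \([\lambda,1]\). (The endpoint is included because convexity gives \(d(1)\ge\lim_{t\uparrow1}d(t)\).) In case (a) we have \(s=0\), and in case (b) we have \(h(0)=h(\lambda)\). Either way, \(h\le h(\lambda)\) on \([0,1]\). By \eqref{eq:budget}, every signal satisfies
\begin{equation}\label{eq:cert}
\E\,v(z)=\E\,h(|z|)+\mu\,\E|z|\le h(\lambda)+2\omega\mu .
\end{equation}
The given signal attains both this bound and \eqref{eq:payoff}, so it is optimal.
\end{proof}

\subsection{Theorem \ref{thm:high} Proof}\label{pf:high}
\begin{proof}
Under \(\Gamma\), prices scale with \(\lambda\), so \(\tau=\frac12-T(\lambda)\) is a positive constant that does not depend on \(\lambda\). If \(\kappa\ge\tau/d'(2\omega)\), some \(\lambda\in(0,2\omega]\) solves \(\kappa d'(\lambda)=\tau\), which says that \(v'(\lambda)=0\).

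Let the signal report \(+1\) with probability \(\frac12+\frac{\lambda\theta}{4\omega}\), and \(-1\) otherwise. It comparison shops, and its gap is \(\pm\lambda\) with equal probability. Proposition \ref{prop:two} and Lemma \ref{lem:verify}(a) show that this is an equilibrium.
\end{proof}

\subsection{Theorem \ref{thm:low} and Corollary \ref{cor:eff} Proofs}\label{pf:low}
\begin{proof}[Proof of Theorem \ref{thm:low}]
Let \(\lambda_0=\omega/\bar q<1\). For \(\lambda\in[\lambda_0,1)\), put \(q=\omega/\lambda\in(\omega,\bar q]\) and consider the following signal. If \(\theta=\pm1\), it reports \(\theta\). If \(\theta=0\), it reports \(+1\) and \(-1\) with probability \(\frac{q-\omega}{1-2\omega}\) each, and \(0\) otherwise. This signal comparison shops. The reports \(\pm1\) have probability \(q\) each and yield gaps \(\pm\omega/q=\pm\lambda\), while the report \(0\) yields gap \(0\). So the posteriors are as stated, and \(\E|z|=2\omega\).

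By Proposition \ref{prop:three}, the firms are best responding if both use \(\Phi\). By Lemma \ref{lem:verify}(b), the consumer is best responding if \(v(\lambda)-\lambda v'(\lambda)=v(0)\). Since \(|\Delta|\le\lambda\), we have \(v(\lambda)=\frac\lambda2-\kappa d(\lambda)\) and \(v'(\lambda)=\frac12-\kappa d'(\lambda)\), so this condition is
\[
\kappa=K(\lambda):=\frac{\frac12\E|\Delta|}{\lambda d'(\lambda)-d(\lambda)} .
\]
The numerator, \(\int\Phi(1-\Phi)\,\mathrm{d}p\), is continuous in \(\lambda\) and lies in \((0,\frac\lambda2]\). The denominator is at least \(\frac\lambda2d'(\lambda)\), because \(d'\) is convex and \(d'(0)=0\). Hence \(K\) is continuous and positive on \([\lambda_0,1)\), and \(K(\lambda)\le1/d'(\lambda)\to0\) as \(\lambda\uparrow1\). By the intermediate value theorem, every \(\kappa\in(0,K(\lambda_0)]\) equals \(K(\lambda)\) for some \(\lambda\in[\lambda_0,1)\).
\end{proof}

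\begin{proof}[Proof of Corollary \ref{cor:eff}]
The function \(K\) is bounded away from \(0\) on compact subsets of \([\lambda_0,1)\), so \(\kappa\downarrow0\) forces \((\lambda,q)\to(1,\omega)\). The signal converges to the one that reveals \(\theta\), and prices converge to \(\Phi\) with these parameters. This limit is an equilibrium when information is free. The firms are best responding by Proposition \ref{prop:three}, and knowing \(\theta\) lets the consumer make the same purchases as full information would.

Finally, both in the limit and along the way, \(\theta\neq0\) implies \(z=\lambda\theta\), while \(|\Delta|<\lambda\) almost surely. So the consumer buys the better product whenever the two values differ.
\end{proof}

\end{document}
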